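# Denominators and Conformal Deformations of Symmetric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of W. Bertram realizes the symmetric spaces of all *homotopes* of a Jordan triple system inside one generalized projective geometry. We give a short proof in the original generality: any dimension, any base ring containing $1/6$, and no stability assumption. An eigenvalue argument shows that the stabilizer of the origin is detected by a *denominator* and a *numerator*. These agree for corresponding transformations of the deformed and the original geometry, which gives existence and injectivity of the imbedding at once.

**Contents:**

0. Introduction
1. Denominators in 3-graded Lie algebras
2. Imbeddings of deformed polar geometries
3. Deformations defined by an element

**AMS-classification:** 17C37, 17C30, 17B70

**Key words:** Homotope, Jordan triple system, 3-graded Lie algebra, denominator, polar geometry, symmetric space.

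## 0. Introduction

**0.1. The imbedding theorem.** A Jordan triple system $(V,T)$ has a projective completion $\mathcal X^+\supset V$, which contains a symmetric space $M$. Each structural transformation $\alpha$ of $V$ defines a homotope $T_\alpha(x,y,z)=T(x,\alpha y,z)$, with its own spaces $M_\alpha\subset\mathcal X^+_\alpha$. The main result of [Be08], Theorem 4.3, imbeds all the $\mathcal X_\alpha^+$ into $\mathcal X^+$ and identifies the affine images of the $M_\alpha$. It is Theorem 2.2 below.

The proof in [Be08] rests on two general results. Existence of the map comes from the functoriality of generalized projective geometries ([Be02, Th. 10.1]), which is obtained from a description of these geometries by generators and relations. Injectivity comes from a statement quoted from [Lo94] for *stable* geometries, where any two points share an affine chart. Its proof in the general case is left out on account of its length ([Be08, C.4]). For real or complex spaces of finite dimension there is also an orbit construction going back to Rivillis ([Ri70]; cf. [Be08, Remark 4.5]), but it needs Lie groups. We know of no other proof in full generality.

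Here both general results are replaced by one elementary lemma, which is proved in full. The proof takes for granted only the standard constructions needed to define the spaces.

**0.2. Example: the projective line.** Let $V=\mathbb K$ be a field, with $T(x,y,z)=2xyz$ and $\alpha=t\in\mathbb K$. Then $\mathcal X^+$ is the projective line, the orbit of $0$ under the group generated by the maps $z\mapsto z+x$ and $z\mapsto z/(1-yz)$. To imbed $\mathcal X^+_t$, one writes a point as a word in the generators applied to $0$, and replaces each $y$ by $ty$. The image is the whole line for $t\ne0$ and the affine line for $t=0$.

Such a rule is well defined and injective precisely when the same words fix $0$ before and after the replacement. So one needs a test for fixing $0$. A homography $(az+b)/(cz+e)$ of determinant $1$ sends $x\in\mathbb K$ to $0$ if and only if $a^2$ is invertible and $a^2x=-ab$. The quantities $a^2$ and $-ab$ are coefficients of the adjoint action on $\mathfrak{sl}_2$, and in this form the test extends to every Jordan pair.

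**0.3. Plan of this work, and sources.** Chapter 1 proves the test (Lemma 1.4), and Chapter 2 deduces the imbedding theorem. Chapter 3 is a supplement, not needed for the main theorem. It obtains the other deformation considered in [Be08] (Theorems 2.3 and 3.3 there) from the same formulas.

The group and the spaces of Section 1.2 are due to Faulkner [Fa83] and Loos [Lo95]. The work closest to Chapter 1 is that of Bertram and Neeb [BeNe04]. From it we take denominators and numerators, and the device of moving the Euler operator into a subalgebra to make that subalgebra graded (see the proof of their Theorem 1.6). Their Corollary 1.8 treats arbitrary automorphisms and requires two operators to be invertible, one on $\mathfrak g_1$ and one on $\mathfrak g_{-1}$. Our additional step shows that, for elementary automorphisms, the first suffices. This matters because a singular $\alpha$ loses information on $\mathfrak g_{-1}$.

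For projective lines over rings, Blunck and Havlicek [BlH03, Th. 4.4] already define maps on words and check them by a test on one matrix row. Higher order invertibility in Jordan pairs is also studied in [Fa95]. We have not compared Lemma 1.4 with that paper and claim no priority for its statement. The inversions of Chapter 3 are those of [Be14].

**Notation.** The base ring $\mathbb K$ is commutative and contains $1/6$. Modules are arbitrary. Numbers in [Be08] refer to its arXiv version.

## 1. Denominators in 3-graded Lie algebras

**1.1. The Lie algebra of a Jordan pair.** A *Jordan pair* consists of modules $V^\pm$ and trilinear maps $T:V^\pm\times V^\mp\times V^\pm\to V^\pm$, symmetric in the outer variables, such that the operators $T(x,y)=T(x,y,\cdot)$ satisfy
$$[T(u,v),T(x,y)]=T(T(u,v,x),y)-T(x,T(v,u,y)).\tag{1.1}$$
Put $Q(x)y=\frac12T(x,y,x)$ and $B(x,y)=\mathrm{id}-T(x,y)+Q(x)Q(y)$.

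We use the Tits–Kantor–Koecher algebra $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_0\oplus\mathfrak g_{-1}$. Here $\mathfrak g_{\pm1}=V^\pm$, and
$$[[x,y],z]=-T(x,y,z)\qquad(x,z\in V^\pm,\ y\in V^\mp).\tag{1.2}$$
The subalgebra $\mathfrak g_0\subset\mathrm{End}(V^+)\times\mathrm{End}(V^-)$ is spanned by $[\mathfrak g_1,\mathfrak g_{-1}]$ and the *Euler operator* $E=(\mathrm{id},-\mathrm{id})$. The sign in (1.2) is a convention, chosen so that (1.5) below agrees with [Be08, (4.3)].

The derivation $D=\mathrm{ad}\,E$ is multiplication by $i$ on $\mathfrak g_i$. The projections $\mathrm{pr}_{\pm1}=\frac12(D^2\pm D)$ and $\mathrm{pr}_0=1-D^2$ are polynomials in $D$. Hence *every subalgebra containing $E$ is graded*.

**1.2. The geometry of a Jordan pair.** For $x\in V^+$ and $y\in V^-$ we have automorphisms $\tau_x=e^{\mathrm{ad}\,x}$ and $\tilde\tau_y=e^{\mathrm{ad}\,y}$ of $\mathfrak g$, the series ending with the quadratic term. They satisfy
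$$\tau_xE=E-x,\qquad\tilde\tau_yE=E+y,\tag{1.3}$$
and form abelian groups $U^+$ and $U^-$. Let $G$ be the group generated by $U^+$ and $U^-$. Let $H$ be the stabilizer of $E$ in $G$, or equivalently the subgroup preserving the grading. The *generalized projective geometry* of the pair is given by
$$P^\pm=U^\pm H,\qquad\mathcal X^+=G/P^-,\qquad\mathcal X^-=G/P^+,$$
with base points $o^\pm$.

A pair $(\xi,a)\in\mathcal X^+\times\mathcal X^-$ is *transversal*, written $\xi\top a$, if it lies in the $G$-orbit of $(o^+,o^-)$. The sets $a^\top$ and $\xi^\top$ of points transversal to a given point are the *charts*. By (1.3) we may identify $x$ with $\tau_x.o^+$ and $y$ with $\tilde\tau_y.o^-$, so that $V^\pm=(o^\mp)^\top$. Since $P^\pm$ acts affinely on $V^\pm$, transport by $G$ makes every chart an affine space. A *homomorphism* of geometries is a pair of maps that preserves transversality and is affine on charts.

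An automorphism $\varphi$ of $\mathfrak g$ preserving the grading acts on the geometry by $g.o^\pm\mapsto\varphi g\varphi^{-1}.o^\pm$. An example is the automorphism $s$ equal to $(-1)^i$ on $\mathfrak g_i$, which commutes with $H=P^+\cap P^-$. The *point reflection* at a transversal pair $(\xi,a)=g.(o^+,o^-)$ is $(-1)_{\xi,a}=gsg^{-1}$.

**1.3. Denominator and numerator.** For $g\in G$, define
$$d(g)=\mathrm{pr}_1\circ g|_{\mathfrak g_1}\in\mathrm{End}(V^+),\qquad n(g)=\mathrm{pr}_1(gE)\in V^+.$$

**Lemma 1.4.** *Let $g\in G$ and $x\in V^+$. Then $g.x=o^+$ if and only if $d(g)$ is invertible and $d(g)x=n(g)$.*

**Proof.** We have $d(g\tau_x)=d(g)$ and $n(g\tau_x)=n(g)-d(g)x$, so we may assume $x=0$. Put $\mathfrak p=\mathfrak g_0\oplus\mathfrak g_{-1}$. If $g\in P^-$, then $g\mathfrak p=\mathfrak p$. Thus $n(g)=0$, and $d(g)$ is the bijection induced by $g$ on $\mathfrak g/\mathfrak p$.

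Conversely, let $d(g)$ be invertible and $n(g)=0$. The first condition says that the subalgebra $g^{-1}\mathfrak p$ is a complement of $\mathfrak g_1$. The second says that it contains $E$, so it is graded. The only graded complement of $\mathfrak g_1$ is $\mathfrak p$, whence $g\mathfrak p=\mathfrak p$.

The generators of $G$ act trivially modulo the ideal $\mathfrak g_1\oplus[\mathfrak g_1,\mathfrak g_{-1}]\oplus\mathfrak g_{-1}$. Therefore
$$gE=E+k+y,\qquad k\in[\mathfrak g_1,\mathfrak g_{-1}],\quad y\in\mathfrak g_{-1}.$$
We claim that $k=0$. Write $\kappa=\mathrm{ad}\,k$. The operator $D$ induces the identity on $\mathfrak g/\mathfrak p$ and satisfies $D^2+D=0$ on $\mathfrak p$. Since $g\mathfrak p=\mathfrak p$, the same holds for $gDg^{-1}=D+\kappa+\mathrm{ad}\,y$. This operator is triangular with respect to the grading, and its diagonal blocks give
$$\kappa=0\ \text{ on }\mathfrak g_1,\qquad\kappa^2=-\kappa\ \text{ on }\mathfrak g_0,\qquad\kappa^2=\kappa\ \text{ on }\mathfrak g_{-1}.$$
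Let $z\in\kappa(\mathfrak g_{-1})$, so that $\kappa z=z$. For $u\in\mathfrak g_1$ we get $\kappa[u,z]=[u,z]$, and hence
$$2[u,z]=(\kappa^2+\kappa)[u,z]=0.$$
So $z$ commutes with $\mathfrak g_1$. It also commutes with the abelian algebra $\mathfrak g_{-1}$, and therefore with $k$. Thus $z=\kappa z=0$. It follows that $k$ annihilates both $V^+$ and $V^-$, which means $k=0$.

Now $gE=E+y=\tilde\tau_yE$, and so $g\in\tilde\tau_yH\subset P^-$. ∎

**1.5. The Bergman operator.** Let $x\in V^+$ and $y\in V^-$. By (1.2), $\mathrm{ad}\,x\,\mathrm{ad}\,y=-T(x,y)$ and $\frac12(\mathrm{ad}\,y)^2=Q(y)$ on $V^+$, while $\frac12(\mathrm{ad}\,x)^2=Q(x)$ on $V^-$. Expanding the exponentials gives
$$d(\tau_{-x}\tilde\tau_y)=B(x,-y),\qquad n(\tau_{-x}\tilde\tau_y)=x+Q(x)y.\tag{1.4}$$
The relation $x\top y$ means that $\tilde\tau_{-y}.x=(\tau_{-x}\tilde\tau_y)^{-1}.o^+$ lies in $V^+$. The lemma therefore yields
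$$x\top y\iff B(x,-y)\in\mathrm{GL}(V^+).\tag{1.5}$$
It also shows that $\tilde\tau_y.x$ is the *quasi-inverse* $x^y=B(x,y)^{-1}(x-Q(x)y)$ whenever $B(x,y)$ is invertible.

## 2. Imbeddings of deformed polar geometries

**2.1. Polarities and homotopes.** A *Jordan triple system* is a module $V$ with a trilinear map $T$ making $(V,V)$ a Jordan pair. We write $v^\pm$ for the copy of $v$ in $\mathfrak g_{\pm1}$. The exchange $v^+\leftrightarrow v^-$ extends to an involution $\theta$ of $\mathfrak g$, which defines the *polarity*
$$p:\mathcal X^+\to\mathcal X^-,\qquad g.o^+\mapsto\theta g\theta.o^-.$$
The associated symmetric space is $M^{(p)}=\{\xi\in\mathcal X^+\mid\xi\top p(\xi)\}$, with symmetries $(-1)_{\xi,p(\xi)}$.

For $\alpha\in\mathrm{End}(V)$, put $T_\alpha(x,y,z)=T(x,\alpha y,z)$. One calls $\alpha$ *structural* if, for all $x,y,z\in V$,
$$\alpha\,T_\alpha(x,y,z)=T(\alpha x,y,\alpha z).\tag{2.1}$$
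Then $T_\alpha$ is again a Jordan triple product: substitute $\alpha v,\alpha y$ for $v,y$ in (1.1) and apply (2.1) to the last term. Its Lie algebra, groups, geometry, polarity and symmetric space carry the index $\alpha$. The symbols $E,\tau,\tilde\tau,s,o^\pm$ are used for both systems.

**Theorem 2.2** (Bertram). *Let $\alpha$ be a structural transformation of a Jordan triple system $(V,T)$. There is a unique map $\Phi:\mathcal X_\alpha^+\to\mathcal X^+$ such that*
$$\Phi(o^+)=o^+,\qquad\Phi\circ\tau_v=\tau_v\circ\Phi,\qquad\Phi\circ\tilde\tau_v=\tilde\tau_{\alpha v}\circ\Phi\qquad(v\in V).$$
*It is injective, and it is the first component of a homomorphism of geometries $(\Phi,\Psi)$ satisfying $\Phi\circ(-1)_{\xi,a}=(-1)_{\Phi(\xi),\Psi(a)}\circ\Phi$. Moreover:*

1. *$\Phi(M_\alpha)\cap V=M_\alpha\cap V=\{x\in V\mid B(x,-\alpha x)\in\mathrm{GL}(V)\}$.*
2. *$\Phi$ restricts to the identity of the chart $V$, and its algebraic tangent map at $o^+$ is $\mathrm{id}_V$.*
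3. *For invertible $\alpha$, the map $\Phi$ is bijective and carries $M_\alpha$ onto the symmetric space $M^{(p\alpha)}$ of the polarity $p\circ\alpha$.*

**Proof.** *The imbedding.* In $\mathfrak g_\alpha\times\mathfrak g$, consider the submodules
$$\mathfrak l_1=\{(v^+,v^+)\mid v\in V\},\qquad\mathfrak l_{-1}=\{(v^-,(\alpha v)^-)\mid v\in V\}.$$
The definition of $T_\alpha$ and (2.1) say that $[\mathfrak l_1,\mathfrak l_{-1}]$ normalizes $\mathfrak l_1$ and $\mathfrak l_{-1}$, respectively. By the Jacobi identity,
$$\mathfrak l=\mathfrak l_1\oplus\big(\mathbb K(E,E)+[\mathfrak l_1,\mathfrak l_{-1}]\big)\oplus\mathfrak l_{-1}$$
is a graded subalgebra. It is therefore stable under the group $\Gamma\subset G_\alpha\times G$ generated by the pairs $(\tau_v,\tau_v)$ and $(\tilde\tau_v,\tilde\tau_{\alpha v})$. Note that $\Gamma$ projects onto $G_\alpha$.

Let $(g',g)\in\Gamma$. Then $(g'v^+,gv^+)$ and $(g'E,gE)$ lie in $\mathfrak l$. The two entries of an element of $\mathfrak l$ have the same component of degree $1$, so
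$$d(g')=d(g),\qquad n(g')=n(g).$$
The same holds for the inverse pair, and Lemma 1.4 gives
$$g'.o^+=x\iff g.o^+=x\qquad\big((g',g)\in\Gamma,\ x\in V\big).\tag{2.2}$$
For $x=0$, this says that the base points of $\mathcal X_\alpha^+$ and $\mathcal X^+$ have the same stabilizer in $\Gamma$. Hence
$$\Phi(g'.o^+):=g.o^+\qquad\big((g',g)\in\Gamma\big)$$
is well defined and injective. It is the only $\Gamma$-equivariant map preserving the base point, which is the uniqueness claimed. For general $x\in V$, (2.2) reads
$$\Phi(\xi)=x\iff\xi=x.\tag{2.3}$$

*The second component.* Put $\Psi(g'.o^-):=g.o^-$ for $(g',g)\in\Gamma$. For this to be well defined, $g'\in P_\alpha^+$ must imply $g\in P^+$. After multiplying by some $(\tau_v,\tau_v)$, we may assume $g'\in H_\alpha$. By (2.2), $g=\tilde\tau_yh$ with $y\in\mathfrak g_{-1}$ and $h\in H$. Then $(g'E,gE)=(E,E+y)$ lies in $\mathfrak l$. This forces $y=0$, so $g\in H$.

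The pair $(\Phi,\Psi)$ is $\Gamma$-equivariant and equals $(\mathrm{id},\alpha)$ on the base charts. Every chart of $\mathcal X_\alpha^\pm$ is a $\Gamma$-translate of the base chart, so $(\Phi,\Psi)$ is a homomorphism. Translating (2.3) in the same way gives
$$\xi\top a\iff\Phi(\xi)\top\Psi(a).\tag{2.4}$$
Since $(s,s)$ normalizes $\Gamma$, we have $\Phi\circ s=s\circ\Phi$. The assertion on point reflections follows by equivariance.

*Part (1).* Let $x\in V$. By (2.3), $x$ lies in $\Phi(M_\alpha)$ exactly when it lies in $M_\alpha$, that is, when $x^+\top x^-$ in the deformed geometry. By (2.4), this means $x^+\top(\alpha x)^-$ in the original geometry. Now apply (1.5).

*Part (2).* The first assertion is contained in (2.3). The algebraic tangent map is defined by extending scalars to $\mathbb K[\varepsilon]$, $\varepsilon^2=0$, and restricting to $\varepsilon V$. Our construction applies over this ring, where (2.3) gives $\Phi(\varepsilon v)=\varepsilon v$.

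*Part (3).* For invertible $\alpha$, the pair $(\mathrm{id},\alpha)$ is an isomorphism of Jordan pairs, so it extends to an isomorphism $\varphi:\mathfrak g_\alpha\to\mathfrak g$. Then $\Gamma$ is the graph of conjugation by $\varphi$, and $(\Phi,\Psi)$ is an isomorphism of geometries. It transports $p_\alpha$ to the polarity defined by the involution
$$\varphi\theta_\alpha\varphi^{-1}:\qquad v^+\mapsto(\alpha v)^-,\qquad v^-\mapsto(\alpha^{-1}v)^+.$$
This involution is $\theta$ composed with the automorphism $(\alpha,\alpha^{-1})$, through which $\alpha$ acts on $\mathcal X^+$. Thus $\Psi p_\alpha\Phi^{-1}=p\circ\alpha$, and $\Phi(M_\alpha)=M^{(p\alpha)}$ by (2.4). ∎

**Remark 2.3.** (General structural transformations.) The construction of $(\Phi,\Psi)$ used only that $(\mathrm{id},\alpha)$ is a homomorphism of Jordan pairs with the identity as one component. It therefore also proves the two injectivity statements needed in [Be08, C.4] to globalize a structural transformation between arbitrary Jordan pairs.

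## 3. Deformations defined by an element

**3.1. Inversions.** We return to a Jordan pair $(V^+,V^-)$. Each element $\tilde\tau_cs$ of the coset $U^-s$ is an involution that fixes $o^+$ and acts on $V^-$ by $y\mapsto c-y$. This coset is normalized by $P^-$ and by $s$. So, for $\xi=g.o^+$, the set $R_\xi=g(U^-s)g^{-1}$ depends only on $\xi$, and $\gamma R_\xi\gamma^{-1}=R_{\gamma.\xi}$ for $\gamma\in G\cup Gs$.

Any two points of $\xi^\top$ are exchanged by exactly one element of $R_\xi$. Since $\tilde\tau_cs=\tilde\tau_{c/2}\,s\,\tilde\tau_{-c/2}$, that element is $(-1)_{\xi,m}$, where $m$ is the midpoint of the two points in $\xi^\top$.

**Theorem 3.2** (Bertram). *Fix $a\in V^-$ and put $\mathcal U_a=\{x\in V^+\mid B(x,-a)\in\mathrm{GL}(V^+)\}$. For $x\in\mathcal U_a$, let $\sigma_x\in R_x$ be the element exchanging $o^-$ and $a$. These maps preserve $\mathcal U_a$ and make it a symmetric space: for $x,z\in\mathcal U_a$ and $v\in V^+$,*
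$$\sigma_x(x)=x,\qquad\sigma_x^2=\mathrm{id},\qquad\sigma_x\sigma_z\sigma_x=\sigma_{\sigma_x(z)},\qquad\sigma_x(x+\varepsilon v)=x-\varepsilon v.$$
*They are given explicitly by*
$$\sigma_0(z)=(-z)^a,\qquad\sigma_x\sigma_0(z)=2x+Q(x)a+B(x,-a)z.$$

**Proof.** By (1.5), $\mathcal U_a=(o^-)^\top\cap a^\top$. Hence $\sigma_x$ is defined and preserves $\mathcal U_a$. The first two identities hold for every element of $R_x$. Both sides of the third lie in $R_{\sigma_x(z)}$ and exchange $o^-$ and $a$, so they are equal.

With $c=\tau_{-x}.a\in V^-$ we have $\sigma_x=\tau_x\tilde\tau_c\,s\,\tau_{-x}$. This gives the formula for $\sigma_0$, and also $\sigma_x(x+\varepsilon v)=x+(-\varepsilon v)^c=x-\varepsilon v$. Furthermore,
$$\sigma_x\sigma_0=\tau_x\,s\,r\,s,\qquad r=\tilde\tau_{-c}\tau_{-x}\tilde\tau_a.$$
The element $r$ fixes $o^-$, so it lies in $U^+H$ and acts on $V^+$ by $z\mapsto d(r)z-n(r)$. Left multiplication by $U^-$ changes neither $d$ nor $n$. By (1.4), therefore, $r.z=B(x,-a)z-x-Q(x)a$, and the last formula follows. ∎
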